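\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of almost global existence for two classes of Hamiltonian derivative Schr\"odinger equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Zhang considered two classes of Hamiltonian derivative nonlinear Schr\"odinger equations on the circle, with nonlinearities depending on $x$. For most convolution potentials, data of size $\ep$ in a high Sobolev norm give solutions that stay below $2\ep$ for a time equal to any prescribed power of $1/\ep$. We give a short, self-contained proof that treats both classes at once. A formal Lie series is applied to the Sobolev norm, and the resulting correction is one derivative smoother than the norm itself. The proof needs no change of variables, no splitting into high and low modes, and no symmetry of the Hamiltonian other than reality. It gives a set of potentials of full measure and requires less regularity in $x$.
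\end{abstract}

\noindent{\bf Keywords.} Derivative nonlinear Schr\"odinger equation, long time stability, formal Birkhoff normal form, modified energy.

\smallskip
\noindent{\bf AMS subject classifications.} 37K55, 35Q55.

\section{Introduction}

Let $\psi$ solve
\begin{equation}\label{gen}
\ii\psi_t=\psi_{xx}+V*\psi+f(x,\psi,\bar\psi,\psi_x,\bar\psi_x),\qquad x\in\T=\mathbb R/2\pi\Z,
\end{equation}
where $f$ is at least quadratic and the initial value has size $\ep$ in $H^p$. An energy inequality, when one is available, controls $\psi$ for a time of order $\ep^{-1}$. The solutions are called almost global if this time can be replaced by any power of $\ep^{-1}$ when $p$ is large.

Linear waves on the circle do not decay, so longer times have to come from the absence of resonances. KAM theory uses this to build special global solutions; see Liu and Yuan \cite{LY} for nonlinearities with a derivative. Birkhoff normal forms control all small data for a finite time. For semilinear equations this method goes back to Bourgain \cite{Bo}, Bambusi \cite{Ba}, and Bambusi and Gr\'ebert \cite{BG}; see also \cite{BDGS}.

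Delort \cite{De} treated quasi-linear Hamiltonian Klein--Gordon equations on the circle by a paradifferential calculus. Paradifferential methods are also used by Berti and Delort \cite{BD} for water waves, and by Feola and Iandoli \cite{FI1,FI2} for Schr\"odinger equations. Yuan and Zhang \cite{YZ} obtained long time stability for a Hamiltonian derivative nonlinear Schr\"odinger (DNLS) equation whose nonlinearity is independent of $x$.

Zhang \cite{Zh} allowed dependence on $x$ in two classes of DNLS equations. That proof composes canonical transformations which normalize the terms having at most two high modes. Its remainders are unbounded. To estimate them, a special symmetry of the coefficients, different for the two classes, is followed through every Poisson bracket.

We reprove the main results of that paper, \cite[Theorems 1 and 2]{Zh}, without this machinery. Let $N$ be the square of the $H^s$ norm. Say that a polynomial has order $d$ if its coefficients grow like the $d$-th power of the largest Fourier index $\mu_1$. Polynomials of order $2s$ are bounded on $H^s$, and the nonlinear part $P$ of the Hamiltonian has order $1$. The argument has two steps.

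First step: in a purely formal normal form, remove the monomials whose divisor is at least $\sqrt\ep\,\mu_1$. The generator $\chi$ then has order $0$. One elementary dichotomy, Lemma \ref{dich}, shows both that $\{N,\chi\}$ has order $2s-1$ and that the monomials left behind almost commute with $N$.

Second step: apply the inverse Lie series to $N$. This gives an energy $E$ such that $E-N$ has order $2s-1$. Hence $\{E-N,P\}$ has order $2s$, simply because orders add. No cancellation has to be propagated.

Several ingredients are borrowed. The gain of one derivative from the divisor, and the decision to keep terms with a pair of equal high modes, come from \cite{YZ,Zh}. Formal first integrals are classical, and Delort \cite{De} used iterated brackets in place of a flow to define a modified energy. Our weights on the coefficients are of the kind used in \cite{BDGS} and, more closely, in \cite{BBGI,LX}. A threshold on the divisors depending on the size of the data is used in \cite{BeG}. A Diophantine condition in the largest index is combined with separation of the high frequencies in \cite{BFM}. What this paper adds is the observation that Lemma \ref{dich} reduces the whole problem to counting orders.

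Section 2 states the results. Section 3 states a finite-dimensional theorem whose constants do not depend on the dimension. Section 4 contains two estimates for polynomials, Section 5 the formal normal form, and Section 6 the energy estimate. Section 7 returns to the DNLS equations. None of the results cited above is used in the proofs.

\section{Hamiltonian DNLS equations and main results}

\subsection{The equations}

Integrals, Fourier coefficients and convolutions refer to the measure $dx/2\pi$. Put
\[
\jb j=\max(1,|j|),\qquad \|u\|_s^2=\sum_j\jb j^{2s}|u_j|^2,\qquad \|\psi\|_{H^s}=\|\hat\psi\|_s,
\]
and let $H^s_0$ be the subspace of functions with zero mean. We assume that $F$ is real-valued and that
\begin{equation}\label{F}
F(x,\psi,\bar\psi)=\sum_{k+l\ge3}F_{kl}(x)\psi^k\bar\psi^l,\qquad \|F_{kl}\|_{H^{\beta+1}}\le C_F^{k+l}.
\end{equation}
Thus $F$ is analytic near the origin with values in $H^{\beta+1}$, and its Taylor polynomial of degree two vanishes. These are the assumptions $\mathbf A_1$--$\mathbf A_2$ and $\mathbf B_1$--$\mathbf B_2$ of \cite{Zh}, in the sense in which they are used in Section 7 there. Subscripts $x,\psi,\bar\psi$ on $F$ denote partial derivatives. Fix $m>1/2$.

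\medskip
\noindent{\bf Type I.} The equation is
\begin{equation}\label{I}
\ii\psi_t=\psi_{xx}+V*\psi+\ii\big(\tfrac12F_{x\bar\psi}+F_{\psi\bar\psi}\,\psi_x\big).
\end{equation}
The set $\Theta^0_m$ consists of the potentials with $\hat V_j=\jb j^{-m}v_{|j|}$, where $v_j\in[-\frac12,\frac12]$ for $j\ge0$.

\medskip
\noindent{\bf Type II.} The equation, posed for functions of zero mean, is
\begin{equation}\label{II}
\ii\psi_t=\psi_{xx}+V*\psi+\ii\,\partial_x\big[F_{\bar\psi}(x,\psi,\bar\psi)\big].
\end{equation}
The set $\Theta^1_m$ consists of the potentials with $\hat V_0=0$ and $\hat V_j=\jb j^{-m}v_j$, where $v_j\in[-\frac12,\frac12]$ for $j\ne0$.

\medskip
Both sets carry the product of the Lebesgue measures in the parameters $v_j$.

\subsection{Main results}

\begin{Theorem}\label{T1}
There are a set $\widetilde\Theta^0_m\subset\Theta^0_m$ of full measure and, for each integer $r_*\ge1$, a number $p_*=p_*(r_*,m)$ with the following property. Let $V\in\widetilde\Theta^0_m$, let $F$ satisfy \eqref{F}, and let $p_*<p\le\beta$. Then there are $C,\ep_*>0$ such that, whenever $\|\psi_0\|_{H^p}\le\ep<\ep_*$, equation \eqref{I} has a unique solution
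\[
\psi\in C(I;H^p),\qquad I=[-\ep^{-r_*-1},\ep^{-r_*-1}],
\]
with $\psi(0)=\psi_0$, and
\[
\|\psi(t)\|_{H^p}\le(1+C\sqrt\ep)\,\ep<2\ep\qquad(t\in I).
\]
\end{Theorem}

\begin{Theorem}\label{T2}
The same statement holds for equation \eqref{II}, with a set $\widetilde\Theta^1_m\subset\Theta^1_m$ of full measure, with $p_*<p\le\beta-1$, and with $H_0^{p+1/2}$ in place of $H^p$.
\end{Theorem}

\begin{Remark}
Both ranges of $p$ extend beyond the bound $p<(\beta-4)/2$ of \cite{Zh}. For integer $p$, the norm $\max_{n\le p}\|\partial_x^n\psi\|_{L^2}$ used there lies between $2^{-1/2}\|\psi\|_{H^p}$ and $\|\psi\|_{H^p}$. Since $\sqrt2<2$, the bound $2\ep$ holds in that norm too.
\end{Remark}

\section{Long time stability for Hamiltonian systems with a perturbation of order one}

\subsection{Polynomials and their orders}

Fix $s\ge1$, $\theta\in\{0,1\}$ and a finite set $J\subset\Z$, with $0\notin J$ if $\theta=1$. Put $\kappa_j=1$ if $\theta=0$, and $\kappa_j=\operatorname{sgn}j$ if $\theta=1$. For functions of $u\in\mathbb C^J$ define
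\[
\{f,g\}=\ii\sum_{j\in J}\kappa_j\big(\partial_{\bar u_j}f\,\partial_{u_j}g-\partial_{u_j}f\,\partial_{\bar u_j}g\big).
\]
Given real frequencies with $|\omega_j+j^2|\le\frac12$, let
\[
H_0=\sum_{j\in J}\kappa_j\omega_j|u_j|^2,\qquad N=\|u\|_s^2 .
\]

Dependence on $x$ destroys the conservation of momentum. We restore it by adding variables $b_j$, $j\in\Z$, on which the bracket does not act. They are indeterminates in all algebraic operations. \emph{Whenever a polynomial is evaluated, we set $b_j=\jb j^{-s-1}$.} Write
\[
z_{(j,1)}=u_j\quad(j\in J),\qquad z_{(j,-1)}=\bar u_{-j}\quad(-j\in J),\qquad z_{(j,0)}=b_j\quad(j\in\Z).
\]
A \emph{multi-index} of length $\ell\ge3$ is a string $\ba=((j_1,\sigma_1),\dots,(j_\ell,\sigma_\ell))$ of such labels with
\[
j_1+\dots+j_\ell=0 .
\]
Its monomial is $z_\ba=\prod_iz_{(j_i,\sigma_i)}$. We call $\jb{j_i}$ the size of the $i$-th entry, denote the sizes in decreasing order by $\mu_1\ge\dots\ge\mu_\ell$, and put $\lambda=\mu_3\cdots\mu_\ell$. One has
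\begin{equation}\label{diag}
\{H_0,z_\ba\}=\ii\Omega z_\ba,\qquad\{N,z_\ba\}=\ii Wz_\ba,
\end{equation}
where
\[
\Omega=\sum_{\sigma_i\ne0}\sigma_i\,\omega_{\sigma_ij_i},\qquad W=\sum_{\sigma_i\ne0}\sigma_i\,\kappa_{\sigma_ij_i}\jb{j_i}^{2s}.
\]

\begin{Definition}
For $n\ge1$, let $\cP_n$ be the space of finite sums $Q=\sum Q_\ba z_\ba$ over multi-indices of length $2n+2$, with complex coefficients invariant under permutation of the entries. For $d,e\ge0$ put
\[
|Q|_{d,e}=\sup_\ba\frac{|Q_\ba|}{\mu_1^d\lambda^e}.
\]
\end{Definition}

We refer to $d$ as the order. The norm decreases when $d$ or $e$ increases. Averaging over permutations does not increase the supremum, so an upper bound may be read off from unsymmetrized coefficients.

\subsection{The stability theorem}

Consider the system
\begin{equation}\label{sys}
\dot u_j=\{u_j,H\}=-\ii\kappa_j\partial_{\bar u_j}H,\qquad H=H_0+\sum_{n\ge1}\ep^nP_n .
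\end{equation}

\begin{Theorem}\label{T3}
Let $r\ge1$ be an integer and let $\alpha,\gamma,K>0$. Put $\nu=2r(\alpha+1)+3$ and let $s\ge\nu+2$. Assume:
\begin{description}
\item[$(\mathcal A)$] $|\Omega|\ge\gamma\mu_1^{-\alpha}$ for each multi-index of length at most $2r+2$ with $W\ne0$;
\item[$(\mathcal B)$] each $P_n\in\cP_n$ is a real-valued function of $u$, and $|P_n|_{1,1}\le K^n$.
\end{description}
Then there are $C,\ep_0>0$, depending only on $r,\alpha,\gamma,K,s$, with the following property. If $0<\ep<\ep_0$ and $\|u(0)\|_s\le1$, the solution of \eqref{sys} exists for $|t|\le\ep^{-r/2}$. On this interval $\|u(t)\|_s\le1+C\sqrt\ep$, and
\begin{equation}\label{main}
\|u(t)\|_s^2\le\|u(0)\|_s^2+C\sqrt\ep\,\big(\|u(t)-u(0)\|_{s-1/2}+\ep^{r/2}|t|\big).
\end{equation}
\end{Theorem}

\begin{Remark}
This takes the place of the intermediate result \cite[Theorem 3]{Zh}, and neither statement contains the other. We restrict to frequencies close to $-j^2$, which is all that Theorems \ref{T1} and \ref{T2} need. In exchange, we assume neither the strong non-resonance condition of \cite{Zh} nor a special form of the coefficients.
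\end{Remark}

In Sections 4--6 the hypotheses of Theorem \ref{T3} are in force, and $C$ denotes constants depending only on $r,\alpha,\gamma,K,s$. Powers of the length $2n+2$ are absorbed in $C^n$.

\section{Estimates of polynomials and Poisson brackets}

\begin{Proposition}\label{eval}
Let $q\in\{s-\frac12,s\}$, $Q\in\cP_n$ and $\|u\|_q,\|u'\|_q\le2$. Then
\[
\sum_\ba|Q_\ba z_\ba|\le C^n|Q|_{2q,\nu},\qquad|Q(u)-Q(u')|\le C^n|Q|_{2q,\nu}\|u-u'\|_q .
\]
\end{Proposition}

\begin{Proposition}\label{brack}
Let $d,d',e\in[0,2s]$, $Q\in\cP_n$ and $R\in\cP_{n'}$. Then $\{Q,R\}\in\cP_{n+n'}$ and
\[
|\{Q,R\}|_{d+d',e}\le C^{n+n'}|Q|_{d,e}\,|R|_{d',e}.
\]
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{eval}]
Let $\ell=2n+2$. Since $\sum j_i=0$, we have $\mu_1\le\ell\mu_2$, and so $\mu_1^{2q}\le\ell^q\mu_1^q\mu_2^q$. Hence, for nonnegative sequences $y^1,\dots,y^\ell$,
\[
\sum_{j_1+\dots+j_\ell=0}\mu_1^{2q}\lambda^\nu\prod_iy^i_{j_i}\le\ell^{q+2}3^\ell\prod_i\|y^i\|_q .
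\]
Indeed, fix the positions of the two largest entries and apply Young's inequality, with these two factors in $\ell^2$ and the others in $\ell^1$. For the latter, $\sum\jb j^\nu y_j\le3\|y\|_q$ because $q\ge\nu+1$.

For the first estimate take $y^i_j=|u_j|+|u_{-j}|+b_j$, with $u$ extended by zero; then $\|y^i\|_q\le7$. For the second, replace $u$ by $u'$ in one factor at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{brack}]
Let $\ell,\ell'$ be the two lengths, and $L=\ell+\ell'$. The bracket is a sum of terms
\[
\pm\ii\,\ell\ell'\,Q_{(\ba,c)}R_{(\ba',\bar c)}\,z_{(\ba,\ba')},\qquad c=(k,\sigma),\quad\bar c=(-k,-\sigma),\quad\sigma=\pm1,
\]
where $\ba,\ba'$ are strings of lengths $\ell-1,\ell'-1$ whose indices add up to $-k$ and $k$ respectively. Thus each multi-index $(\ba,\ba')$ occurs at most twice. If $\rho,\rho'$ are the largest sizes in $\ba,\ba'$, then $\jb k\le L\min(\rho,\rho')$. So $\mu_1(\ba,c)$ and $\mu_1(\ba',\bar c)$ are at most $L\mu_1(\ba,\ba')$. It remains to show that
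\[
\lambda(\ba,c)\,\lambda(\ba',\bar c)\le L\,\lambda(\ba,\ba').
\]

For any multi-index, $\lambda$ is at most the product of the sizes left after deleting any two entries. Suppose first that the two largest entries of $(\ba,\ba')$ lie in different strings. Delete them, together with $c$ and $\bar c$; what is left has product $\lambda(\ba,\ba')$. Suppose next that both lie in $\ba$, say. Delete them, together with $\bar c$ and the largest entry of $\ba'$; what is left has product $\lambda(\ba,\ba')\jb k/\rho'\le L\lambda(\ba,\ba')$.
\end{proof}

\section{Formal Birkhoff normal form and small divisors}

\subsection{A dichotomy for the divisors}

The next lemma is the only place where the growth of the frequencies is used. It needs no non-resonance condition.

\begin{Lemma}\label{dich}
Every multi-index of length $\ell$ satisfies at least one of the following:
\begin{itemize}
\item[\rm(a)] $|\Omega|\ge\mu_1/2$ and $|W|\le2(s+1)\mu_1^{2s-2}|\Omega|$;
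\item[\rm(b)] $|W|\le(4\ell)^{2s+1}\min(\mu_1,\mu_3^2)^{2s}$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $\mu_1\le4\ell\mu_3^2$, then (b) follows from $|W|\le\ell\mu_1^{2s}$. Assume $\mu_1>4\ell\mu_3^2$, and order the entries by decreasing size. Then $|j_1+j_2|\le\ell\mu_3<\mu_1/4$. So $j_1$ and $j_2$ have opposite signs, and $\mu_2>3\mu_1/4$. Put $\Delta=\sigma_1\mu_1^2+\sigma_2\mu_2^2$, and let $W'$ be the contribution of the first two entries to $W$. Then
\[
|\Omega+\Delta|\le2\ell\mu_3^2<\mu_1/2,\qquad|W-W'|\le\ell\mu_3^{2s}.
\]

If $\sigma_1\sigma_2=-1$, then $\sigma_1j_1$ and $\sigma_2j_2$ have the same sign, hence the same $\kappa$. In this case $|\Delta|=\mu_1^2-\mu_2^2$ and $|W'|=\mu_1^{2s}-\mu_2^{2s}$. If $\sigma_1\sigma_2\ge0$, then $|\Delta|=|\sigma_1|\mu_1^2+|\sigma_2|\mu_2^2$ and $|W'|\le|\sigma_1|\mu_1^{2s}+|\sigma_2|\mu_2^{2s}$. In both cases
\[
|W'|\le s\mu_1^{2s-2}|\Delta|,\qquad\text{and either }\Delta=0\text{ or }|\Delta|\ge\mu_1 .
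\]
If $\Delta=0$, then $|W|\le\ell\mu_3^{2s}$, which gives (b). Otherwise $|\Omega|\ge|\Delta|/2\ge\mu_1/2$ and $\ell\mu_3^{2s}\le\mu_1^{2s-2}|\Delta|$, which gives (a).
\end{proof}

\subsection{The normal form theorem}

In the rest of this section $\ep$ is a formal variable and $\eta\in(0,\frac12]$ is a parameter.

\begin{Theorem}\label{T4}
There are $\chi_n,Z_n\in\cP_n$, $1\le n\le r$, such that the derivation $D=\{\,\cdot\,,\sum_{n=1}^r\ep^n\chi_n\}$ satisfies
\begin{equation}\label{nf}
e^DH\equiv H_0+\sum_{n=1}^r\ep^nZ_n\pmod{\ep^{r+1}},
\end{equation}
and
\begin{equation}\label{nfb}
|\chi_n|_{0,1}+|\{N,\chi_n\}|_{2s-1,\nu}\le C\eta^{-n},\qquad|\{N,Z_n\}|_{2s,\nu}\le C\eta^{r+1-n}.
\end{equation}
\end{Theorem}

The proof rests on the following lemma, which holds for every $n\ge1$.

\begin{Lemma}[Homological equation]\label{hom}
For $Q\in\cP_n$ there are $\chi,Z\in\cP_n$ with $\{H_0,\chi\}+Q=Z$ and
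\begin{align*}
|\{H_0,\chi\}|_{1,1}&\le|Q|_{1,1},&|\chi|_{0,1}&\le\eta^{-1}|Q|_{1,1},\\
|\{N,\chi\}|_{2s-1,\nu}&\le C^n\eta^{-1}|Q|_{1,1},&|\{N,Z\}|_{2s,\nu}&\le C^n|Q|_{1,1}.
\end{align*}
If $n\le r$, then moreover $|\{N,Z\}|_{2s,\nu}\le C\eta^r|Q|_{1,1}$.
\end{Lemma}

\begin{proof}
Take
\[
\chi=\sum_{|\Omega|\ge\eta\mu_1}\frac{\ii Q_\ba}{\Omega}\,z_\ba,\qquad Z=\sum_{|\Omega|<\eta\mu_1}Q_\ba z_\ba .
\]
The equation and the first two bounds follow from \eqref{diag}. For the others, recall that $|Q_\ba|\le\mu_1\lambda|Q|_{1,1}$. Since $\mu_3\le\lambda$, alternative (b) of Lemma \ref{dich} implies
\begin{equation}\label{trade}
|W|\le C^n\mu_1^{2s-\tau}\lambda^{2\tau}\qquad(0\le\tau\le2s).
\end{equation}

For a monomial of $\chi$, either (a), or \eqref{trade} with $\tau=1$, gives $|W/\Omega|\le C^n\eta^{-1}\mu_1^{2s-2}\lambda^2$. This proves the third bound. For a monomial of $Z$, alternative (a) is excluded, so \eqref{trade} holds. Taking $\tau=1$ proves the fourth bound.

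Finally, let $n\le r$ and consider a monomial of $Z$ with $W\ne0$. By $(\mathcal A)$ we have $\gamma\mu_1^{-\alpha}\le\eta\mu_1$, so $1\le(\eta\mu_1^{\alpha+1}/\gamma)^r$. Multiply this by \eqref{trade} with $\tau=r(\alpha+1)+1$. The result is $|W|\le C\eta^r\mu_1^{2s-1}\lambda^{\nu-1}$, which proves the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The coefficient of $\ep^n$ in $e^DH$ has the form $\{H_0,\chi_n\}+Q_n$. Here $Q_n$ is a linear combination, with universal coefficients, of brackets
\begin{equation}\label{iter}
\{\cdots\{T_{n_0},\chi_{n_1}\},\dots,\chi_{n_h}\},\qquad n_0+\dots+n_h=n,\quad n_i\ge1,
\end{equation}
in which either $T_{n_0}=P_{n_0}$ and $h\ge0$, or $T_{n_0}=\{H_0,\chi_{n_0}\}$ and $h\ge1$. Thus $Q_n$ involves only $\chi_1,\dots,\chi_{n-1}$. Define $\chi_n,Z_n$ recursively by applying Lemma \ref{hom} to $Q_n$. Then \eqref{nf} holds.

We claim that $|Q_n|_{1,1}\le C\eta^{1-n}$. If this is known for smaller indices, then in \eqref{iter} we have $|T_{n_0}|_{1,1}\le C\eta^{1-n_0}$ and $|\chi_{n_i}|_{0,1}\le C\eta^{-n_i}$. The claim follows from Proposition \ref{brack}, and Lemma \ref{hom} now gives \eqref{nfb}.
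\end{proof}

\section{Proof of Theorem \ref{T3}}

\emph{The energy.} We define $E=N+\sum_{n\ge1}\ep^nE_n$, first as a formal series. For $n\le r$, let $E_n$ be the coefficient of $\ep^n$ in $e^{-D}N$. It is a combination of brackets \eqref{iter} with $T_{n_0}=\{N,\chi_{n_0}\}$. For $n>r$, let $\chi_n,Z_n$ be given by Lemma \ref{hom} with $Q=P_n$, and put $E_n=-\{N,\chi_n\}$. By \eqref{nfb} and Proposition \ref{brack} in the first case, and by Lemma \ref{hom} in the second,
\begin{equation}\label{En}
|E_n|_{2s-1,\nu}\le C^n\eta^{-n}\qquad(n\ge1).
\end{equation}

\emph{Its derivative.} Since $\{N,H_0\}=0$, we have $\{E,H\}=\sum_{n\ge1}\ep^nS_n$, where
\begin{equation}\label{Sn}
S_n=\{E_n,H_0\}+\{N,P_n\}+\sum_{k=1}^{n-1}\{E_k,P_{n-k}\}\in\cP_n .
\end{equation}
By the Jacobi identity, $e^D$ preserves the bracket of formal series. Hence, modulo $\ep^{r+1}$,
\[
\{E,H\}\equiv\{e^{-D}N,H\}=e^{-D}\{N,e^DH\}\equiv e^{-D}\sum_{k=1}^r\ep^k\{N,Z_k\}.
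\]
So for $n\le r$, $S_n$ is a combination of brackets \eqref{iter} with $T_{n_0}=\{N,Z_{n_0}\}$. By \eqref{nfb} and Proposition \ref{brack},
\begin{equation}\label{low}
|S_n|_{2s,\nu}\le C\eta^{r+1-n}\qquad(n\le r).
\end{equation}

For $n>r$, \eqref{diag} shows that the first two terms of \eqref{Sn} add up to
\[
\{N,\{H_0,\chi_n\}+P_n\}=\{N,Z_n\},
\]
which is estimated in Lemma \ref{hom}. Each remaining term is the bracket of a polynomial of order $2s-1$ with one of order $1$. By \eqref{En}, $(\mathcal B)$ and Proposition \ref{brack},
\begin{equation}\label{high}
|S_n|_{2s,\nu}\le C^n\eta^{-n}\qquad(n>r).
\end{equation}

\emph{Conclusion.} Now let $\ep>0$ be small and take $\eta=\sqrt\ep$. By Proposition \ref{eval}, $H$ and $E$ are absolutely convergent power series in finitely many variables on the ball $\|u\|_s<2$. They may therefore be differentiated term by term. On this ball, Proposition \ref{eval} with \eqref{En}, \eqref{low} and \eqref{high} gives
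\begin{gather*}
|(E-N)(u)-(E-N)(u')|\le\sum_{n\ge1}(C\eta)^n\|u-u'\|_{s-1/2}\le C\eta\,\|u-u'\|_{s-1/2},\\
|\{E,H\}(u)|\le C\sum_{n=1}^r\eta^{r+1+n}+\sum_{n>r}(C\eta)^n\le C\eta^{r+1}.
\end{gather*}
Since $H$ is real, $\frac d{dt}E(u(t))=\{E,H\}(u(t))$; it does not matter whether $E$ is real. Integrating, we obtain \eqref{main} as long as the solution stays in the ball. For $|t|\le\ep^{-r/2}$ the right side of \eqref{main} is then at most $1+4C\sqrt\ep<2$. Hence the solution cannot leave the ball during this time, and the theorem follows.\qed

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

We take $\theta=0$ for \eqref{I} and $\theta=1$ for \eqref{II}. In both cases $\omega_j=-j^2+\hat V_j$.

\subsection{The set of potentials}

\begin{Lemma}\label{meas}
There is a set $\widetilde\Theta^\theta_m\subset\Theta^\theta_m$ of full measure with the following property. For each $V\in\widetilde\Theta^\theta_m$ and each $r\ge1$, condition $(\mathcal A)$ holds with $\alpha=m+2r+4$ and with some $\gamma>0$ independent of $J$ and $s$.
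\end{Lemma}

\begin{proof}
Let $k_j$ be the number of factors $u_j$ in $z_\ba$ minus the number of factors $\bar u_j$. Then $\Omega=\sum k_j\omega_j$ and $W=\sum k_j\kappa_j\jb j^{2s}$. The divisor $\Omega$ is an affine function of the parameters. The coefficient of $v_j$ is $(k_j+k_{-j})\jb j^{-m}$ if $\theta=0$ and $j>0$, and $k_j\jb j^{-m}$ in the other cases.

If all these coefficients vanish, then $W=0$ for every $s$, and we discard $\ba$. Otherwise one of them has modulus at least $\mu_1^{-m}$. By Fubini's theorem, the set where $|\Omega|<\gamma\mu_1^{-\alpha}$ then has measure at most $2\gamma\mu_1^{m-\alpha}$.

Over all $J$ together, there are at most $C_r\mu^{2r+2}$ multi-indices of length at most $2r+2$ with $\mu_1=\mu$. So the union of these sets has measure at most $2C_r\gamma\sum_{\mu\ge1}\mu^{-2}$. Let $\gamma\to0$, and intersect the resulting sets of full measure over $r$.
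\end{proof}

\subsection{The solutions}

Fix $V\in\widetilde\Theta^\theta_m$, and set
\[
r=2r_*+2,\qquad\alpha=m+2r+4,\qquad p_*=2r(\alpha+1)+5,\qquad q=p+\tfrac\theta2,\qquad s=p+\theta .
\]
Then $\nu+2<s\le\beta$ and $I=[-\ep^{-r/2},\ep^{-r/2}]$.

\medskip
\emph{Step 1: Galerkin approximations.} Define the real functionals
\[
G^0=\frac\ii2\int\big(F_\psi\psi_x-F_{\bar\psi}\bar\psi_x\big)=\ii\int\big(\tfrac12F_x+F_\psi\psi_x\big),\qquad G^1=-\int F .
\]
The two expressions for $G^0$ agree because $F_x+F_\psi\psi_x+F_{\bar\psi}\bar\psi_x$ has zero mean. Equations \eqref{I} and \eqref{II} read
\[
\ii\,\partial_t\hat\psi_j=\omega_j\hat\psi_j+\kappa_j\jb j^\theta\,\partial G^\theta/\partial\overline{\hat\psi_j}.
\]
Let $J=\{|j|\le M\}$, with $0$ removed if $\theta=1$. Project the equation and the initial value on these modes, and write the unknown as
\[
\psi^M=\ep\sum_{j\in J}\jb j^{\theta/2}u_je^{\ii jx},\qquad\text{so that}\quad\|\psi^M\|_{H^q}=\ep\|u\|_s .
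\]
The projected equation is \eqref{sys} with $H=H_0+\ep^{-2}G^\theta(\psi^M)$.

The term $F_{kl}\psi^k\bar\psi^l$ of $F$, with $k+l=n+2$, contributes to $P_n$ the finite sum
\[
\sum_{j_0+\dots+j_{n+2}=0}c_\theta\,\jb{j_0}^{s+1}\hat F_{kl}(j_0)\;b_{j_0}\,b_0^{\,n-1}\prod_{i=1}^{n+2}z_{(j_i,\sigma_i)} .
\]
Here $\sigma_i=1$ for $i\le k$, $\sigma_i=-1$ for $i>k$, and
\[
c_0=-\frac12\sum_{i=1}^{n+2}\sigma_ij_i,\qquad c_1=-\prod_{i=1}^{n+2}\jb{j_i}^{1/2}.
\]
The factors $b_0=1$ serve only to make the length equal to $2n+2$. In both cases $|c_\theta|\le(n+2)\mu_1\lambda$. Also $\jb{j_0}^{s+1}|\hat F_{kl}(j_0)|\le C_F^{n+2}$, because $s\le\beta$. Hence
\[
|P_n|_{1,1}\le(n+3)(n+2)C_F^{n+2},
\]
and $(\mathcal B)$ holds with $K$ independent of $M$. Lemma \ref{meas} gives $(\mathcal A)$. By Theorem \ref{T3}, $\psi^M$ exists on $I$ and satisfies \eqref{main} and $\|\psi^M(t)\|_{H^q}\le(1+C\sqrt\ep)\ep$, uniformly in $M$.

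\medskip
\emph{Step 2: existence.} By the equation, $\partial_t\psi^M$ is bounded in $C(I;L^2)$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence of $\psi^M$ converges in $C(I;H^{q-1/2})$. The limit $\psi$ solves the equation, satisfies $\psi(0)=\psi_0$, and has zero mean if $\theta=1$. By Fatou's lemma it satisfies \eqref{main} and
\[
\|\psi(t)\|_{H^q}\le(1+C\sqrt\ep)\,\ep\qquad(t\in I).
\]
In particular, $\psi$ is weakly continuous in $H^q$.

\medskip
\emph{Step 3: uniqueness.} Both equations have the form
\[
\psi_t=-\ii(\psi_{xx}+V*\psi)+\Gamma(x,\psi)\psi_x+g(x,\psi),
\]
with $\Gamma$ and $g$ of class $C^1$, and $\Gamma h=F_{\psi\bar\psi}h+\theta F_{\bar\psi\bar\psi}\bar h$. Since $F_{\psi\bar\psi}$ is real, $\Gamma$ is a symmetric map of $\mathbb C\simeq\mathbb R^2$. The difference $h$ of two solutions in $C(I;H^2)$ satisfies
\[
h_t=-\ii(h_{xx}+V*h)+\Gamma(x,\psi)h_x+O(|h|).
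\]
The operator $-\ii(\partial_{xx}+V*)$ is skew-adjoint, so an integration by parts gives $\big|\frac d{dt}\|h\|_{L^2}^2\big|\le C\|h\|_{L^2}^2$. Gronwall's lemma yields uniqueness in $C(I;H^2)$, and likewise on every subinterval.

\medskip
\emph{Step 4: continuity.} By \eqref{main}, $\limsup_{t\to0}\|\psi(t)\|_{H^q}\le\|\psi_0\|_{H^q}$. Together with weak continuity, this gives continuity in $H^q$ at $t=0$. For any other $t_0\in I$, apply the same argument to the initial value $\psi(t_0)$, with $2\ep$ in place of $\ep$, and use Step 3. Thus $\psi\in C(I;H^q)$, and Theorems \ref{T1} and \ref{T2} are proved.\qed

\end{document}
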